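# The optimal constants in the Gaussian rate–distortion integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu proved that the largest expected value of a Gaussian process at a random index with prescribed law is comparable to a rate–distortion integral. We determine both optimal constants: they are $2/\sqrt\pi$ and $2\sqrt2$. The same bounds hold under a mutual-information constraint. We also show that $2\sqrt2$ is the optimal constant in Dudley's entropy bound and in Fernique's majorizing measure bound for Gaussian processes. The proofs follow the Brenier map along the heat flow and use neither chaining nor lifting.

## 1. Introduction

Let $\gamma_n=N(0,\mathrm{Id})$, let $\mu$ be a law on $\mathbb R^n$ with finite second moment, and let $Z\sim\mu$. For $R\in(0,\infty]$ and $\varepsilon>0$ define

$$
\begin{aligned}
\mathsf w(\mu,R)&=\sup\{\mathbb E\langle X,Z\rangle:\ X\sim\gamma_n,\ I(X;Z)\le R\},\qquad \mathsf w(\mu)=\mathsf w(\mu,\infty),\\
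r_\mu(\varepsilon)&=\inf\{I(Z;U):\ U\in\mathbb R^n,\ \mathbb E|Z-U|^2\le\varepsilon^2\},\\
i_\mu(\varepsilon)&=\inf\{I(Z;Z'):\ Z'\sim\mu,\ \mathbb E|Z-Z'|^2\le\varepsilon^2\}.
\end{aligned}
$$

Every centered Gaussian process on a finite set has the form $z\mapsto\langle X,z\rangle$. Integrals without limits are over $(0,\infty)$.

### Previous results

Liu [11] recast the majorizing measure theorem of Fernique and Talagrand [5, 17] as

$$
\frac1{K_F}\int\sqrt{i_\mu}\ \le\ \mathsf w(\mu)\ \le\ 2K_D\int\sqrt{i_\mu}\ \le\ 4K_D\int\sqrt{r_\mu}.
$$

Here $K_F\le432$, and $K_D$ is a constant in Dudley's bound. The smallest value of $K_D$ that I know in the literature is $4\sqrt2$ [10, §14]. Liu later treated finite $R$, up to universal constants [12].

Zadik [20] obtained the lower constant $1/2$, with $\mathsf w(\mu)$ replaced by the Gaussian width of a finite set supporting $\mu$. He bounded that width below by half the area under the MMSE curve; see also [15]. Extensions to non-Gaussian processes [13, 15] also hold up to universal constants. To my knowledge, neither optimal constant in the Gaussian theorem was known.

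### New results

**Theorem 1.** For all $n$, $\mu$ and $R\in(0,\infty]$,

$$
\boxed{\ \frac2{\sqrt\pi}\int\sqrt{r_\mu\wedge R}\ \le\ \mathsf w(\mu,R)\ \le\ 2\int\sqrt{i_\mu\wedge R}\ \le\ 2\sqrt2\int\sqrt{r_\mu\wedge R}.\ }
$$

None of these three bounds on $\mathsf w$ holds with a better universal constant, even for $R=\infty$.

The function $r_\mu$ is Liu's function for the index set $\mathbb R^n$, as in [12]. If $U$ is restricted to a set containing the support of $\mu$, the resulting function lies between $r_\mu$ and $i_\mu$. For that function, and for $i_\mu$, Theorem 1 gives the lower constant $\sqrt{2/\pi}$, which I do not claim is optimal. Liu's upper bound also covers sub-Gaussian processes; Theorem 1 concerns Gaussian ones.

**Theorem 2.** Let $(X_t)_{t\in T}$ be a separable centered Gaussian process, with covering numbers $\mathsf N(T,\varepsilon)$ and closed balls $\mathbb B(t,\varepsilon)$ in its natural metric. For every Borel probability measure $m$ on $T$,

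$$
\mathbb E\sup_tX_t\le2\sqrt2\int\sqrt{\ln \mathsf N(T,\varepsilon)}\,d\varepsilon,\qquad
\mathbb E\sup_tX_t\le2\sqrt2\,\sup_t\int\sqrt{\ln\frac1{m(\mathbb B(t,\varepsilon))}}\,d\varepsilon .
$$

The constant $2\sqrt2$ is optimal in both inequalities.

Let $G\sim\gamma_n$ be independent of $Z$. The area under the MMSE curve is
$$M(\mu)=\int\mathbb E\big|Z-\mathbb E[Z\mid sZ+G]\big|^2\,ds .$$

**Theorem 3.**

(a) For finitely supported $\mu$, we have $\frac{\sqrt5-1}2M(\mu)\le\mathsf w(\mu)\le M(\mu)$. The upper constant $1$ is optimal.

(b) Suppose $\mathbb Ee^{\langle a,X\rangle}\le e^{|a|^2/2}$ for all $a\in\mathbb R^n$. Then $\mathbb E\varphi(X)\le\mathbb E\varphi(LG)$ for every convex $\varphi:\mathbb R^n\to\mathbb R$, where $L=(1+\sqrt5)/\sqrt2<2.29$.

Part (b) was known with an unspecified universal $L$ [19, 16], and with the optimal $L=\sqrt{\pi/2}$ in dimension one [21].

## 2. Transport along the Gaussian channel

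In Sections 2–4, $\mu$ is finitely supported and is not a point mass. For $\sigma>0$, let $Y_\sigma=Z+\sigma G$ have density $\nu_\sigma=e^{-V}$, and set

$$
\Sigma(y)=\operatorname{Cov}(G\mid Y_\sigma=y)=\mathrm{Id}-\sigma^2\nabla^2V(y).
$$

This matrix is positive semidefinite and bounded in $y$.

Let $\nabla\Phi$ be the Brenier map from $\nu_\sigma$ to $\gamma_n$. We use two theorems of Caffarelli.

- Since both densities are smooth and positive, $\nabla\Phi$ is a smooth diffeomorphism of $\mathbb R^n$; see [3].
- Since $\nabla^2V\preceq\sigma^{-2}\mathrm{Id}$, the map is $\sigma^{-1}$-Lipschitz; see [1] and [2, Theorem 1].

Thus $K=\sigma\nabla^2\Phi$ satisfies $0\prec K\preceq\mathrm{Id}$. With all matrices evaluated at $Y_\sigma$, define four functions of $\sigma$:

$$
J=I(Z;Y_\sigma),\qquad P=\mathbb E\operatorname{tr}\Sigma,\qquad B=\mathbb E\operatorname{tr}(\mathrm{Id}-K),\qquad C=\mathbb E\operatorname{tr}(K\Sigma).
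$$

We have $\sigma^2P=\mathbb E|Z-\mathbb E[Z\mid Y_\sigma]|^2$, $0<P\le n$, $C\ge0$, and $0<J\le\mathbb E|Z|^2/(2\sigma^2)$. The I–MMSE formula [6] reads

$$-\sigma J'=P.\tag{1}$$

Put $X_\sigma=\nabla\Phi(Y_\sigma)$ and $\omega(\sigma)=\mathsf w(\nu_\sigma)$, with $\omega(0)=\mathsf w(\mu)$.

**Lemma 4.**

(a) $J=-\mathbb E\ln\det K$. In particular, $0<B<J$.

(b) $B$ is continuous and nonincreasing, and
$$
\omega(\sigma)=n\sigma+\int_\sigma^\infty B\quad(\sigma\ge0),\qquad
\mathbb E\langle X_\sigma,Z\rangle=\sigma B(\sigma)+\int_\sigma^\infty B\quad(\sigma>0).\tag{2}
$$

(c) $-\sigma B'\ge C$ almost everywhere.

(d) If $f\in C^1[0,1]$ and $\hat f(u)=uf(u)$ is nondecreasing, then
$$\mathbb E\operatorname{tr}[f(K)\Sigma]\le\mathbb E\operatorname{tr}[f(K)(\mathrm{Id}-K^2)].$$

The proof of (c) uses the flow of Otto–Villani and Kim–Milman [14, 8]. Part (d) is a weighted form of a computation of Kolesnikov [9].

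*Proof.* (a) For differential entropy $h$, change of variables gives $h(G)=h(Y_\sigma)+\mathbb E\ln\det\nabla^2\Phi$. Also $J=h(Y_\sigma)-h(\sigma G)$. This proves the identity. The inequalities follow from $J>0$ and $0<1-u<-\ln u$ on $(0,1)$.

(b) The number $\omega(\sigma)$ is the maximum of $\mathbb E\langle X,Z\rangle+\sigma\mathbb E\langle X,G\rangle$ over couplings of $X\sim\gamma_n$ with $(Z,G)$. Hence $\omega$ is convex and Lipschitz on $[0,\infty)$.

These couplings form a weakly compact set on which both expectations are continuous. For $\sigma>0$ the unique maximizer is $X=X_\sigma$. Therefore $\omega$ is continuously differentiable on $(0,\infty)$, and Gaussian integration by parts gives
$$\omega'(\sigma)=\mathbb E\langle X_\sigma,G\rangle=\mathbb E\operatorname{tr}K=n-B.$$
Finally, $n\sigma\le\omega(\sigma)\le\sqrt{n(\mathbb E|Z|^2+n\sigma^2)}$, so $\omega(\sigma)-n\sigma\to0$ as $\sigma\to\infty$. All the assertions follow.

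(c) Let $g_s(y)=\mathbb E[G\mid Y_s=y]$. Differentiating $\mathbb E\varphi(Y_s)$ and $\mathbb E[\varphi(Y_s)G]$ for test functions $\varphi$ gives
$$
\partial_s\nu+\operatorname{div}(\nu g)=0,\qquad
\partial_s(\nu g)+\operatorname{div}\big(\nu(g\otimes g+\Sigma)\big)=0.
$$
Since $Z$ is bounded, $\nabla g_s$ is bounded and $\partial_sg_s$ has at most linear growth, locally uniformly in $s$.

Fix $\sigma$ and solve $\dot y_s=g_s(y_s)$ with $y_\sigma=Y_\sigma$. The first equation gives $y_s\sim\nu_s$. The two equations together give $\ddot y_s=-\nu^{-1}\operatorname{div}(\nu\Sigma)$, evaluated at $(s,y_s)$.

The $C^2$ function $s\mapsto\mathbb E\langle X_\sigma,y_s\rangle$ lies below $\omega$ and touches it at $\sigma$. By integration by parts, its second derivative there is $\mathbb E\operatorname{tr}(\nabla^2\Phi\,\Sigma)=C/\sigma$. Hence $-B'=\omega''\ge C/\sigma$ wherever $B'$ exists.

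(d) Rescale so that $\sigma=1$, and put $H=K^{-1}$. The Monge–Ampère equation is
$$V=\tfrac12|\nabla\Phi|^2-\ln\det K+\text{const}.$$
Differentiating twice gives
$$
(\mathrm{Id}-K^2-\Sigma)_{ab}=-\mathcal LK_{ab}+\operatorname{tr}(H\,\partial_aK\,H\,\partial_bK),
$$
where
$$\mathcal L\varphi=\operatorname{tr}(H\nabla^2\varphi)-\langle\nabla\Phi,\nabla\varphi\rangle=e^V\operatorname{div}(e^{-V}H\nabla\varphi).$$
The last equality holds because the cofactor matrix of $K$ is divergence-free.

For $\zeta\in C_c^\infty$, integration by parts gives
$$
\mathbb E\,\zeta^2\operatorname{tr}[f(K)(\mathrm{Id}-K^2-\Sigma)]
=\mathbb E\,\zeta^2Q_f+2\,\mathbb E\,\zeta\sum_{a,b}f(K)_{ab}\langle H\nabla\zeta,\nabla K_{ab}\rangle.\tag{3}
$$
To describe $Q_f$, work at each point in an eigenbasis of $K$, with eigenvalues $\kappa_a$, and write $f[\cdot,\cdot]$ for divided differences. The formula $\partial_l f(K)_{ab}=f[\kappa_a,\kappa_b]\Phi_{abl}$ gives
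$$
Q_f=\sum_{a,b,l}\frac{\Phi_{abl}^2}{\kappa_l}\Big(f[\kappa_a,\kappa_b]+\frac{f(\kappa_a)}{\kappa_b}\Big)
=\sum_{a,b,l}\frac{\Phi_{abl}^2}{\kappa_b\kappa_l}\,\hat f[\kappa_a,\kappa_b]\ \ge0 .
$$

Take $\zeta=\zeta_0(\nabla\Phi/\rho)$, where $\zeta_0\in C_c^\infty$, $0\le\zeta_0\le1$, and $\zeta_0=1$ near $0$. Since $K\preceq\mathrm{Id}$, we have $\langle H\nabla\zeta,\nabla\zeta\rangle=O(\rho^{-2})$ uniformly. For the same reason, $\sum_{a,b}\langle H\nabla K_{ab},\nabla K_{ab}\rangle\le Q_1$. So the last term of (3) is $O(\rho^{-1})(\mathbb E\zeta^2Q_1)^{1/2}$.

For $f=1$ the left side of (3) is at most $n$, so $\mathbb E\zeta^2Q_1$ stays bounded as $\rho\to\infty$. The last term therefore tends to zero for every $f$. Bounded convergence finishes the proof. ∎

## 3. The upper bound

**Lemma 5.** $\mathsf w(\mu,R)\le\int(J\wedge R)\,d\sigma$.

*Proof.* If $J\le R$ everywhere, use $\mathsf w(\mu)=\int B\le\int J$. Otherwise choose $\sigma$ with $J(\sigma)=R$, and let $X\sim\gamma_n$ satisfy $I(X;Z)\le R$.

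Apply Talagrand's inequality $W_2^2(\eta,\gamma_n)\le2D(\eta\|\gamma_n)$ [18] to the conditional laws of $X$ given $Z$. This produces $G\sim\gamma_n$, independent of $Z$, with $\mathbb E|X-G|^2\le2R$. Hence
$$\omega(\sigma)\ge\mathbb E\langle X,Z+\sigma G\rangle\ge\mathbb E\langle X,Z\rangle+\sigma(n-R).$$
By (2) and $B\le J$, we get $\mathbb E\langle X,Z\rangle\le\sigma R+\int_\sigma^\infty J=\int(J\wedge R)$. ∎

**Lemma 6.** $J(\sigma)\le i_\mu(\varepsilon)+\varepsilon^2/(4\sigma^2)$ for all $\sigma,\varepsilon>0$.

*Proof.* Rescale so that $\sigma=1$. Write $J_\eta$ for the value of $J(1)$ when the input law is $\eta$.

We first show that every finitely supported $\eta$ admits a coupling of $Z'\sim\eta$ and $W\sim\gamma_n$ with
$$\mathbb E\langle W,Z'\rangle-I(W;Z')\ge J_\eta.\tag{4}$$
Observe $O_s=sZ'+\mathsf b_s$, where $\mathsf b$ is an independent Brownian motion, and let $a_s=\mathbb E[Z'\mid O_{[0,s]}]$. By the innovations theorem, $W=O_1-\int_0^1a_s\,ds$ has law $\gamma_n$. The I–MMSE formula gives
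$$\mathbb E\langle W,Z'\rangle=\int_0^1\mathbb E|Z'-a_s|^2\,ds=2J_\eta.$$
Data processing gives $I(W;Z')\le I(O_{[0,1]};Z')=J_\eta$. This proves (4).

Now let $(Z,Z')$ be a coupling of $\mu$ with itself. We may assume it is symmetric, since symmetrizing preserves distortion and does not increase information. Let $\pi_z$ be the law of $Z'$ given $Z=z$, and put $\bar J=\mathbb EJ_{\pi_Z}$. The chain rule and symmetry give
$$J\le I(Z;Z')+\bar J.\tag{5}$$

Next, given $Z=z$, couple $(Z',W)$ as in (4) with $\eta=\pi_z$. Then $W$ is independent of $Z$, so the Gibbs variational inequality gives
$$
\begin{aligned}
J&=-\mathbb E\ln\sum_{z'}\mu(z')e^{\langle W,z'-Z\rangle-|z'-Z|^2/2}\\
&\le I(Z';Z,W)-\mathbb E\langle W,Z'\rangle+\tfrac12\mathbb E|Z-Z'|^2\\
&\le I(Z;Z')-\bar J+\tfrac12\mathbb E|Z-Z'|^2 .
\end{aligned}
$$
Average this with (5). ∎

We also use Liu's penalization inequality [11]. For nonincreasing $y\ge0$ and $b>0$,
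$$
\int\inf_{\varepsilon>0}\Big(y(\varepsilon)^2+\frac{\varepsilon^2}{b^2\sigma^2}\Big)d\sigma\le\frac4b\int y.\tag{6}
$$
Indeed, if the infimum exceeds $2s^2$, then $y(b\sigma s)>s$. The set of such $\sigma$ has measure at most $|\{y>s\}|/(bs)$. Integrating against $4s\,ds$ proves (6).

Lemmas 5 and 6, together with (6) for $b=2$, give $\mathsf w(\mu,R)\le2\int\sqrt{i_\mu\wedge R}$.

If $Z'$ is a conditionally independent copy of $Z$ given $U$, then $\mathbb E|Z-Z'|^2\le2\mathbb E|Z-U|^2$ and $I(Z;Z')\le I(Z;U)$. Thus
$$i_\mu(\sqrt2\,\varepsilon)\le r_\mu(\varepsilon),\tag{7}$$
which gives the last inequality of Theorem 1.

## 4. The lower bound

The reproduction $U=\mathbb E[Z\mid Y_\tau]$ shows that $r_\mu\big(\tau\sqrt{P(\tau)}\big)\le J(\tau)$. Substituting $s^2=J(\tau)$ and using (1), we obtain
$$
\int\sqrt{r_\mu\wedge J(\sigma)}
=\int_0^{\sqrt{J(\sigma)}}|\{r_\mu>s^2\}|\,ds
\le\int_\sigma^\infty\frac{P^{3/2}}{2\sqrt J}\,d\tau.\tag{8}
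$$

We bound the last integral using a potential function of $(J,B)$. The potential is chosen so that our main inequality, (14), is an equality for isotropic Gaussian inputs. For such an input, $K=k\,\mathrm{Id}$ and $\Sigma=(1-k^2)\mathrm{Id}$ for some $k\in(0,1)$. For a general input, we recover an effective $k$ from the ratio $J/B$.

### 4.1 Constraints at a fixed noise level

Let $\ell(u)=-\ln u/(1-u)$. It decreases from $\infty$ to $1$ on $(0,1)$. For $k\in(0,1)$, write $\ell=\ell(k)$ and define
$$c=\frac{1-k\ell}{\ell-1},\qquad\text{equivalently}\qquad \ell=\frac{1+c}{k+c}.$$
Then
$$k^{1/3}\le c<1.\tag{9}$$
The upper bound is the logarithmic–arithmetic mean inequality $\ell>2/(1+k)$. The lower bound is Karamata's inequality: with $y=k^{1/3}$, it says that
$$\frac{(1-y^3)(1+y)}{y+y^3}+3\ln y\ge0.$$
This expression vanishes at $y=1$, and its derivative is $-(1-y)^4(1+y+y^2)/(y+y^3)^2\le0$.

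Fix $\sigma$. Define $k$ by $\ell(k)=J/B$, and put
$$P_0=(1+k)B,\qquad x=P/P_0,\qquad \xi=(C-kP)/P_0.$$
An isotropic Gaussian input has $x=1$ and $\xi=0$.

**Lemma 7.**

(i) $\xi\ge(1+k)x(x-1)$.

(ii) $\xi\ge\frac32c\,x(x-1)$ if $x\le\frac23$.

(iii) $\xi\ge c(x-1)$.

*Proof.* Define a random variable $\kappa\in(0,1)$ by
$$\mathbf E\,\psi(\kappa)=B^{-1}\mathbb E\operatorname{tr}[(\mathrm{Id}-K)\psi(K)].$$
Lemma 4(a) says that $\mathbf E\ell(\kappa)=\ell(k)$. Lemma 4(d) says that
$$\mathbb E\operatorname{tr}[f(K)\Sigma]\le B\,\mathbf E[(1+\kappa)f(\kappa)].\tag{10}$$

We claim that
$$\mathbf E\frac1{\kappa+\theta}\le\frac1{k+\theta}\qquad\text{for }\theta=\tfrac12\text{ and for }\theta=k/c.\tag{11}$$
For $\theta=\frac12$, the expansion
$$
-(2u+1)^2\ell'(u)=\frac92+\sum_{j\ge1}\frac{j^3+2j^2+5j-8}{j(j+1)(j+2)}(1-u)^j
$$
has nonnegative coefficients. So $\ell(u)$ is a strictly increasing convex function of $1/(2u+1)$, and Jensen's inequality applies.

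For $\theta=k/c$, note that $1/\ell(u)=\int_0^1u^s\,ds$ is concave. Its tangent at $k$ is $(u+\theta)/\big((k+\theta)\ell(k)\big)$. Thus $\ell(u)\ge\ell(k)(k+\theta)/(u+\theta)$, and taking expectations proves (11).

*Proof of (i) and (ii).* Let $\theta\in\{\frac12,1\}$. Cauchy–Schwarz, (10) and (11) give
$$
P^2\le(C+\theta P)\,\mathbb E\operatorname{tr}[(K+\theta\,\mathrm{Id})^{-1}\Sigma]\le(C+\theta P)\frac{P_0}{k+\theta}.\tag{12}
$$
For $\theta=1$, (11) is not needed. Inequality (12) is equivalent to $\xi\ge(k+\theta)x(x-1)$, and $\theta=1$ gives (i).

Suppose $x\le\frac23$. If $k\ge\frac14$, then $k+\frac12\le\frac32\sqrt k\le\frac32c$, so $\theta=\frac12$ gives (ii). If $k\le\frac14$, then $C\ge0$ gives
$$\xi\ge-kx\ge3kx(x-1)\ge\tfrac32cx(x-1).$$

*Proof of (iii).* Put $A=k+c$, $d=c-k$, $\delta=d/(1-k)$ and $\theta=k/c$. Then $0<d<\delta<1$. The function
$$f(u)=A-u+\frac{(u-A/2)_+^2}{u}$$
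is admissible in (10), because $uf(u)$ equals $u(A-u)$ for $u\le A/2$ and is constant afterwards. We show that, for $0<u\le1$,
$$(1+u)f(u)\le(1+k)c-(1-d)(k+\theta)\frac{u-k}{u+\theta}.\tag{13}$$
This suffices. Indeed, (11) gives $\mathbf E\frac{\kappa-k}{\kappa+\theta}\ge0$, so (10) and (13) give
$$P_0(cx-\xi)=AP-C\le\mathbb E\operatorname{tr}[f(K)\Sigma]\le P_0c.$$

After expansion, (13) becomes
$$\frac{1+u}u(u-A/2)_+^2\le(u-k)^2\Big(1+\frac{1-d}{u+\theta}\Big).$$
We may assume $u>A/2$. Since $u-k\le u(1-k)$,
$$0<\frac{u-A/2}{u-k}=1-\frac d{2(u-k)}\le1-\frac\delta{2u}.$$
Also $(1-s/2)^2\le1/(1+s)$ for $0\le s\le2$. Hence
$$\frac{1+u}u\Big(\frac{u-A/2}{u-k}\Big)^2\le\frac{1+u}{u+\delta}=1+\frac{1-\delta}{u+\delta}.$$

It remains to show that $(1-\delta)(u+\theta)\le(1-d)(u+\delta)$. Since $\delta>d$, it suffices to check $(1-\delta)\theta\le(1-d)\delta$, that is,
$$c(c-k)(1-c+k)-(1-c)k\ge0.$$
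For fixed $c\in(0,1)$, the left side is concave in $k$. It is positive at $k=0$. At $k=c^3$ it equals
$$c^2(1-c)\big[(1-c)(1-c^2)+c^4\big]>0.$$
By (9), $0<k\le c^3$, so the inequality holds. ∎

### 4.2 Three scalar inequalities

Write $k=e^{-t}$ and $\lambda=\sqrt\pi/2$. Define
$$
F=\int_0^{\sqrt t}e^{-s^2}ds,\qquad p=\frac F{\sqrt{1-k^2}},\qquad q=\frac{\sqrt{1-k^2}}{2\sqrt t},
$$
$$
S=\frac{\lambda-p}k,\qquad \beta=\frac{(\ell-1)S+p-q\ell}{1-k\ell}.
$$

**Lemma 8.** For all $t>0$,
$$
\text{(i) } c\beta\le S+\frac q3,\qquad
\text{(ii) } S\ge\frac{t}{t+2}\,q,\qquad
\text{(iii) } (1+k)\beta\ge S+\frac q2 .
$$
In particular, $S>0$ and $\beta>0$. Moreover, $S$ is bounded.

*Proof.* Primes denote derivatives in $t$. Note that $F'=k/(2\sqrt t)$.

(i) The claim is equivalent to $p\le q(4\ell-1)/3$, that is, to
$$\frac{4t(1+k)-(1-k^2)}{6\sqrt t}-F\ge0.$$
The left side tends to $0$ as $t\downarrow0$. Its derivative is
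$$\frac{(4+1/t)(1-k^2-2kt)}{12\sqrt t},$$
which is nonnegative because $\sinh t\ge t$.

(ii) We must show that $\psi=p+kq\,t/(t+2)$ is at most $\lambda$. Since $\psi\to\lambda$ as $t\to\infty$, it suffices to prove $\psi'\ge0$. From $p'=k(q-kp)/(1-k^2)$ and $q'\ge-q/(2t)$, we get
$$\frac{\psi'}{kq}\ge\frac{3t+10}{2(t+2)^2}-\frac{k(p/q-k)}{1-k^2}.$$
The first fraction is at least $\frac{3}{2(t+6/5)}$. For the second, use $p/q\le(4\ell-1)/3$, $\ell-1=(1-k)/(k+c)$, and $k+c\ge2k^{2/3}$ from (9):
$$
\frac{k(p/q-k)}{1-k^2}\le\frac k{1+k}\Big(1+\frac4{3(k+c)}\Big)\le\frac{1+\frac23e^{2t/3}}{1+e^t}.
$$
So it suffices to prove
$$\Big(t-\frac3{10}\Big)+2\Big(\frac t3+\frac25\Big)e^{2t/3}\le\frac32e^t.$$
By $s\le e^{s-1}$, the left side is at most $(e^{-13/10}+2e^{-3/5})e^t<1.38\,e^t$.

(iii) Put $m=2\sqrt t\,F/(1-k)$. After multiplication by $(1-k\ell)/q$, the claim reads
$$m+\big[(1+2k)\ell-2-k\big]\frac Sq\ge\frac12+\Big(1+\frac k2\Big)\ell.$$
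The bracket is nonnegative because $\ell\ge2/(1+k)$. Write $b=k\ell=t/(e^t-1)$, so that $\ell=t+b$. By (ii), it suffices to show
$$m\ge m_0:=\frac12+\frac{(4+k)t+\frac32b(2-t)}{t+2}.$$

*Case $t\ge2$.* Here $m_0\le\frac12+\frac{4t}{t+2}+k\le\frac12+\sqrt{2t}+k$. Comparing the square $[0,\sqrt t]^2$ with its inscribed quarter disc gives $F^2\ge\lambda^2(1-k)$. Hence
$$m\ge\sqrt{\pi t/(1-k)}\ge\sqrt{\pi t}+k.$$
Finally, $\sqrt{\pi t}-\sqrt{2t}\ge\sqrt{2\pi}-2>\frac12$.

*Case $t\le2$.* The function $F-(1-k)(6+t)/(6\sqrt t)$ tends to $0$ as $t\downarrow0$. Its derivative, multiplied by $12t^{3/2}e^t$, is
$$(e^t-1)(6-t)-6t-2t^2\ge\frac{t^3}2-\frac{t^4}6\ge0.$$
Hence $m\ge2+t/3$. We also have $k\le1/(1+t)$ and $b\le1-t/2+t^2/12$; the latter is the inequality $s\coth s\le1+s^2/3$. Therefore
$$(t+2)(m-m_0)\ge\frac{t(2-t)(2+7t-3t^2)}{24(1+t)}\ge0.$$

For boundedness, $p\ge F$ and $\lambda-F\le k/(2\sqrt t)$ give $S\le\min\{\lambda e^t,\,1/(2\sqrt t)\}$. ∎

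### 4.3 The potential

On the cone $0<B<J$, define
$$\mathcal W(J,B)=B\,(p-S),\qquad\text{evaluated at }k=\ell^{-1}(J/B).$$
This function is smooth and homogeneous of degree one. Put $\alpha=\partial_J\mathcal W$. Euler's identity gives
$$\alpha\ell+\partial_B\mathcal W=p-S.$$
Differentiating $\mathcal W(t,1-e^{-t})=\sqrt{e^{2t}-1}\,F-\lambda(e^t-1)$ gives
$$\alpha+k\,\partial_B\mathcal W=q-S.$$
Solving these two equations, we find $\partial_B\mathcal W=\beta$.

**Lemma 9.** For every $\sigma>0$,
$$\frac{P^{3/2}}{2\sqrt J}\le\lambda B-\mathcal W+\alpha P+\beta C.\tag{14}$$

*Proof.* We have
$$
\frac{P^{3/2}}{2\sqrt J}=P_0\,q\,x^{3/2},\qquad
\lambda B-\mathcal W=P_0S,\qquad
\alpha P+\beta C=P_0\big[(q-S)x+\beta\xi\big].
$$
So (14) is equivalent to
$$\beta\xi\ge(x-1)\Big(S+\frac{qx}{1+\sqrt x}\Big).$$
There are three cases.

- If $x\ge1$, Lemmas 7(i) and 8(iii) give $\beta\xi\ge(x-1)\,x\,(S+q/2)$. Here $x(S+q/2)\ge S+qx/(1+\sqrt x)$.
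- If $\frac23\le x\le1$, Lemmas 7(iii) and 8(i) give $\beta\xi\ge(x-1)(S+q/3)$. Here $\frac13\le x/(1+\sqrt x)$.
- If $x\le\frac23$, Lemmas 7(ii) and 8(i) give $\beta\xi\ge(x-1)\big(\frac32xS+\frac12qx\big)$. Here $\frac32x\le1$ and $\frac x2\le x/(1+\sqrt x)$.

In each case the required inequality follows. ∎

Since $B$ is continuous and monotone, the chain rule for functions of bounded variation applies. By (1), Lemma 4(c) and $\beta>0$,
$$
-d(\sigma\mathcal W)=(\alpha P-\mathcal W)\,d\sigma-\sigma\beta\,dB\ \ge\ (\alpha P+\beta C-\mathcal W)\,d\sigma
$$
as measures. Moreover, $-(\sup S)B\le\mathcal W\le\lambda B$, and $\sigma B\le\sigma J\to0$ as $\sigma\to\infty$. Integrating (14) and using (2), we obtain
$$
\int_\sigma^\infty\frac{P^{3/2}}{2\sqrt J}
\le\lambda\int_\sigma^\infty B+\lambda\sigma B(\sigma)
=\lambda\,\mathbb E\langle X_\sigma,Z\rangle .
$$
Since $I(X_\sigma;Z)=J(\sigma)$, this and (8) give
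$$\int\sqrt{r_\mu\wedge J(\sigma)}\le\frac{\sqrt\pi}2\,\mathsf w(\mu,J(\sigma)).$$

If $R<J(0+)$, choose $\sigma$ with $J(\sigma)=R$. Otherwise let $\sigma\downarrow0$, noting that $r_\mu\le J(0+)$ because $r_\mu(\tau\sqrt n)\le J(\tau)$ for all $\tau$. This proves the lower bound of Theorem 1 for finitely supported $\mu$.

## 5. Completion of Theorems 1 and 2

**General laws.** Point masses are trivial. If $W_2(\mu,\mu')\le\eta$, gluing couplings and data processing give
$$
|\mathsf w(\mu,R)-\mathsf w(\mu',R)|\le\eta\sqrt n,\qquad
r_{\mu'}(\varepsilon+\eta)\le r_\mu(\varepsilon),\qquad
i_{\mu'}(\varepsilon+2\eta)\le i_\mu(\varepsilon).
$$
Choose finitely supported $\mu_j\to\mu$ in $W_2$. Then $r_{\mu_j}\to r_\mu$ and $i_{\mu_j}\to i_\mu$ at all continuity points of the limits, hence almost everywhere.

The standard Gaussian bound $r_\mu(\varepsilon)\le\frac n2\ln_+(\mathbb E|Z|^2/\varepsilon^2)$ and (7) justify dominated convergence. So the inequalities of Theorem 1 pass to the limit.

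**The inequalities of Theorem 2.** It suffices to bound the expected maximum over a finite $T_0\subset T$. View $T$ as a subset of $L^2$, and project it orthogonally onto the span of $T_0$, identified with $\mathbb R^n$. This fixes $T_0$ and does not increase distances.

Let $\mu$ be the law of a maximizer over $T_0$. The expected maximum equals $\mathsf w(\mu)$. Since $r_\mu(\varepsilon)\le\ln\mathsf N(T,\varepsilon)$, Theorem 1 gives the first inequality.

For the second, let $m'$ be the projection of $m$. Then
$$
J(\sigma)\le\mathbb E\,D\big(N(Z,\sigma^2\mathrm{Id})\,\big\|\,m'*N(0,\sigma^2\mathrm{Id})\big)
\le\mathbb E\inf_\varepsilon\Big(\ln\frac1{m(\mathbb B(Z,\varepsilon))}+\frac{\varepsilon^2}{2\sigma^2}\Big).
$$
The last step restricts $m$ to the ball and uses convexity of relative entropy. Now apply Lemma 5, and (6) with $b=\sqrt2$.

**Optimality of $2/\sqrt\pi$.** For $\mu=N(0,1)$ we have $\mathsf w(\mu)=1$ and $r_\mu(\varepsilon)=\ln_+(1/\varepsilon)$. Thus $\int\sqrt{r_\mu}=\sqrt\pi/2$, and equality holds.

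**Optimality of the upper constants.** We use a generalized random energy model [4]. Fix $\rho>1$, a depth $D$, and a large $h$. Form a rooted tree in which each vertex of depth $j-1$ has $\lceil e^{h\rho^{2j}}\rceil$ children, for $1\le j\le D$.

Give the edges at level $j$ independent $N(0,\rho^{-2j})$ weights. Let $T$ be the set of all vertices, and let $X_t$ be the sum of the weights from the root to $t$. Following the heaviest edge at each step gives
$$\mathbb E\max_tX_t\ge(1-o(1))\,D\sqrt{2h}\qquad(h\to\infty).$$

The vertices of depth at most $j$ form a net of radius $\varepsilon_j=\rho^{-j}/\sqrt{\rho^2-1}$. For $j=0$ this net is a single point. For $j\ge1$, the logarithm of its size is at most $(1+o(1))h\rho^{2j+2}/(\rho^2-1)$. Summing over the intervals $[\varepsilon_j,\varepsilon_{j-1})$ and $(0,\varepsilon_D)$ gives
$$
\int\sqrt{\ln\mathsf N(T,\varepsilon)}\,d\varepsilon\le(1+o(1))\sqrt h\,\Big(\frac{D\rho}{\rho+1}+\frac\rho{\rho^2-1}\Big).
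$$
The same bound holds for the majorizing measure integral when $m$ is the average of the uniform measures on the $D+1$ levels.

Let $h\to\infty$, then $D\to\infty$, then $\rho\downarrow1$. The ratio of the two displayed bounds tends to $2\sqrt2$. So both constants in Theorem 2 are optimal.

For the law $\mu$ of the maximizer,
$$
\mathbb E\max_tX_t=\mathsf w(\mu)\le\int J\le2\int\sqrt{i_\mu}\le2\sqrt2\int\sqrt{r_\mu}\le2\sqrt2\int\sqrt{\ln\mathsf N}.\tag{15}
$$
The ratio of the two ends tends to one, so every inequality in (15) is asymptotically an equality. This completes the proofs of Theorems 1 and 2. ∎

## 6. Proof of Theorem 3

(a) Write $M=M(\mu)$ and $\mathsf w=\mathsf w(\mu)$. The substitution $s=1/\sigma$ and (1) give $M=\int P=\int J<\infty$. The upper bound follows from Lemma 5, and its optimality from (15).

Inequality (12) with $\theta=1$ says that $P^2\le B(C+P)$. By Lemma 4, $\int C\le\int\sigma\,(-dB)=\int B=\mathsf w$. Cauchy–Schwarz therefore gives $M^2\le\mathsf w(\mathsf w+M)$, that is, $M\le\frac{1+\sqrt5}2\mathsf w$.

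(b) The hypothesis implies $\mathbb EX=0$. Let $Z\sim\mu$ be finitely valued and coupled arbitrarily with $X$. Let $(\mathcal F_s)$ be the filtration of $sZ+\mathsf b_s$, where $\mathsf b$ is a Brownian motion independent of $(X,Z)$. Put
$$u(s)=\mathbb E\big|\mathbb E[X\mid\mathcal F_s]\big|^2,\qquad v(s)=\mathbb E\big|Z-\mathbb E[Z\mid\mathcal F_s]\big|^2.$$
The Gibbs variational inequality, data processing and the I–MMSE formula give
$$u(s)\le2I(X;\mathcal F_s)\le2I(Z;\mathcal F_s)=\int_0^sv.$$
By Tonelli's theorem,
$$\int s^{-1/2}\,du\le\int s^{-1/2}v\,ds=2M,\qquad\int s^{1/2}\,(-dv)=M.$$

The variable $Z$ is $\mathcal F_\infty$-measurable. Apply the Kunita–Watanabe inequality [7] to the martingales $\mathbb E[X\mid\mathcal F_s]$ and $\mathbb E[Z\mid\mathcal F_s]$, and then use (a):
$$
\mathbb E\langle X,Z\rangle\le\frac12\int\frac{du}{\sqrt{2s}}+\frac12\int\sqrt{2s}\,(-dv)\le\sqrt2\,M\le L\,\mathsf w(\mu).
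$$

We finish by duality, as in [19]. By monotone convergence, we may assume $\varphi(y)=\max_z\{\langle z,y\rangle-b(z)\}$, with $z$ ranging over a finite set. Let $Z$ be a maximizing slope at $X$. Then
$$\mathbb E\varphi(X)=\mathbb E\langle X,Z\rangle-\mathbb Eb(Z)\le L\,\mathsf w(\mu)-\mathbb Eb(Z)\le\mathbb E\varphi(LG).\qquad∎$$

## References

1. L. Caffarelli, Monotonicity properties of optimal transportation and the FKG and related inequalities, *Comm. Math. Phys.* 214 (2000).
2. S. Chewi and A.-A. Pooladian, An entropic generalization of Caffarelli's contraction theorem via covariance inequalities, arXiv:2203.04954.
3. D. Cordero-Erausquin and A. Figalli, Regularity of monotone transport maps between unbounded domains, *Discrete Contin. Dyn. Syst.* 39 (2019).
4. B. Derrida, A generalization of the random energy model which includes correlations between energies, *J. Physique Lett.* 46 (1985).
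5. X. Fernique, Régularité des trajectoires des fonctions aléatoires gaussiennes, *Lecture Notes in Math.* 480 (1975).
6. D. Guo, S. Shamai and S. Verdú, Mutual information and minimum mean-square error in Gaussian channels, *IEEE Trans. Inform. Theory* 51 (2005).
7. I. Karatzas and S. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
8. Y.-H. Kim and E. Milman, A generalization of Caffarelli's contraction theorem via (reverse) heat flow, *Math. Ann.* 354 (2012).
9. A. Kolesnikov, On Sobolev regularity of mass transport and transportation inequalities, *Theory Probab. Appl.* 57 (2013).
10. M. Lifshits, *Gaussian Random Functions*, Kluwer, 1995.
11. J. Liu, Simple and sharp generalization bounds via lifting, arXiv:2508.18682.
12. J. Liu, Two-sided bounds for entropic optimal transport via a rate-distortion integral, arXiv:2604.14061.
13. J. Liu and I. Zadik, A Bayesian proof of the Bernoulli theorem, arXiv:2608.11031.
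14. F. Otto and C. Villani, Generalization of an inequality by Talagrand and links with the logarithmic Sobolev inequality, *J. Funct. Anal.* 173 (2000).
15. R. Pathak and N. Zhivotovskiy, A remark on the majorizing measures theorem for general processes, arXiv:2606.03973.
16. A. Song and M. Talagrand, A very short proof of the subgaussian convex-order comparison theorem, arXiv:2610.07876.
17. M. Talagrand, Regularity of Gaussian processes, *Acta Math.* 159 (1987).
18. M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996).
19. R. van Handel, On the subgaussian comparison theorem, arXiv:2512.18588.
20. I. Zadik, A Bayesian proof and interpretation of Talagrand's majorizing measure theorem, arXiv:2605.30321.
21. Y. Zhang, Sharp one-dimensional sub-Gaussian comparison in convex order, arXiv:2604.26819.
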